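\documentclass[reqno,11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Sharp weights in Aleksandrov estimates]
{Sharp weights in Aleksandrov estimates for elliptic and parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all monotone radial weights for which Aleksandrov's estimate holds in a ball or a round cylinder, and the best pointwise constant up to a factor depending only on the dimension. In particular, the estimate fails at the exponent $(d+1)/2$ left open by Krylov. For uniformly elliptic and parabolic operators, and for It\^o processes, we replace $(d+1)/2$ by $d$, include the endpoint, and show that this is optimal.
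\end{abstract}

\maketitle

Let $\rho$ be the distance to the boundary of a domain in $\bR^d$, $d\ge2$. Put $q=(d+1)/2$, and let $\nu=d$ in the elliptic case and $\nu=d+1$ in the parabolic case. Krylov \cite{Kr} bounded solutions of nondivergence equations with measurable coefficients and free term $f$ by
$$
N\rho^{(q-\alpha)/\nu}(x)\Big(\int\rho^{\alpha}|f|^{\nu}\Big)^{1/\nu},
\qquad 0\le\alpha<q .
$$
He first treated possibly degenerate operators in a ball and a round cylinder, with $|f|^\nu$ divided by the determinant of the leading coefficients. From this he derived his main results, Theorems 3.1 and 7.1 of \cite{Kr}, on uniformly nondegenerate operators in $C^{1,1}$ domains and cylinders. In Remark 1.3 of \cite{Kr} he explained why the elliptic estimate in the ball fails for $\alpha>q$, and suggested that it might hold for $\alpha=q$.

We obtain optimal forms of both groups of results. In the degenerate case an estimate with a nondecreasing weight $w$ holds if and only if
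$$
\int_0^1\Big(\frac{\sigma}{w(\sigma)}\Big)^{2/(d-1)}d\sigma<\infty
\ \ \text{(elliptic)},\qquad
\int_0^1\frac{d\sigma}{w^{2/(d+1)}(\sigma)}<\infty\ \ \text{(parabolic)},
$$
and the same integrals give the best constant at each point, up to a factor depending only on $d$. Thus $\alpha=q$ is not admissible.

In the uniformly nondegenerate case the factor $\rho^{(q-\alpha)/\nu}$ improves to $\rho^{(d-\alpha)/\nu}$ (with a logarithm if $\alpha=0$ and $\nu=d$), and the range becomes $0\le\alpha\le d$. A uniform exterior ball condition on the domain suffices. The new power of $\rho$ is sharp, and no $\alpha>d$ is admissible for all ellipticity constants $\delta$. For fixed $\delta$ the range is slightly larger. We do not find its right endpoint exactly, but in the elliptic case we show that it equals $d+\exp(-(\pi/2+o(1))/\delta)$ as $\delta\downarrow0$.

Weighted estimates in domains with wedges are due to Nazarov \cite{Na}. In arbitrary bounded convex domains, Jerison's estimate \cite{Je}, in the form given by L\^e \cite{Le}, bounds convex functions by their Monge--Amp\`ere mass with weight $\rho^\alpha$, $0\le\alpha\le1$. In contrast with our result, the endpoint is attained there. For uniformly nondegenerate operators in rough domains, Cho and Safonov \cite{CS} and Cho, Dong, and Kim \cite{CDK} obtain small positive powers of $\rho$ under weighted supremum or local $L_p$ conditions on $f$. For $\alpha<d$ our Theorem \ref{main} is close in spirit to these works. The range $\alpha\ge d$ needs in addition a singular barrier, modeled on the homogeneous solutions of Pucci's equations in cones (see \cite{ASS}, \cite{Leo}). The best Lebesgue exponent in the unweighted elliptic estimate was found recently (see \cite{CTW} and the references there); here we keep the exponent $\nu$.

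In Section \ref{s1} we treat the ball. Instead of solving Monge--Amp\`ere equations on annuli, as in \cite{Kr}, we use a monotonicity formula for the Legendre transform, a relative of Kneser's inequality for parallel sets \cite{Kn}. In Section \ref{s2} it is combined with Tso's parabolic normal map \cite{Ts}. Section \ref{s3} contains the matching lower bounds, and Section \ref{s4} the estimates for linear operators with lower order terms. The results in general domains are stated in Section \ref{s5}. They are deduced from their stochastic versions in Section \ref{s6}, and their sharpness is proved in Section \ref{s7}.

We write $B_r(x)$ for open balls, $B=B_1(0)$, $\psi(x)=1-|x|^2$, and $a_\pm=\max(\pm a,0)$. For a fixed $T\in(0,\infty)$ we set $C=(0,T)\times B$. The parabolic boundary $\partial'$ of a cylinder consists of its lateral boundary and its part at $t=T$. The letters $N$ and $c_0$ denote positive constants that may change from line to line. In Sections \ref{s1}--\ref{s4}, $w$ is a positive nondecreasing function on $(0,1]$, and
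$$
\Lambda_e(s)=\Big(\int_0^s\Big(\frac{\sigma}{w(\sigma)}\Big)^{1/(q-1)}d\sigma\Big)^{q-1},
\qquad
\Lambda_p(s)=\Big(\int_0^s\frac{d\sigma}{w^{1/q}(\sigma)}\Big)^{q}.
$$
When the two cases are treated together we drop the subscript, so that
$$
\Lambda(s)=\Big(\int_0^s\Big(\frac{\sigma^q}{w(\sigma)}\Big)^{1/m}\frac{d\sigma}{\sigma}\Big)^{m},
\qquad m=\nu-q .
$$
Note that $\Lambda$ is finite either everywhere or nowhere on $(0,1]$. Numbers of statements in \cite{Kr} refer to its arXiv version.

\section{The elliptic estimate in a ball}\label{s1}

\begin{theorem}\label{thE}
For $x_0\in B$, let $\cN_e(x_0)\in[0,\infty]$ be the infimum of the constants $\cN$ such that
$$
\big(\inf_{\partial B}u-u(x_0)\big)_+^d\le\cN\int_Bw(\psi)\det D^2u\,dx
$$
for all convex $u\in W^2_{d,\loc}(B)\cap C(\bar B)$. Then, with $N=N(d)$,
$$
N^{-1}\Lambda_e(\psi(x_0))\le\cN_e(x_0)\le N\Lambda_e(\psi(x_0)).
$$
\end{theorem}

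\begin{corollary}
Let $w(\sigma)=\sigma^\alpha$. If $0\le\alpha<q$, then $\cN_e$ is comparable to $(q-\alpha)^{-(d-1)/2}\psi^{q-\alpha}$, uniformly in $\alpha$. If $\alpha=q$, then $\cN_e\equiv\infty$. For a weight equal to $\sigma^q|\ln\sigma|^\gamma$ near zero, $\cN_e$ is finite if and only if $\gamma>(d-1)/2$.
\end{corollary}

For comparison, summing the classical estimate over annuli requires $\gamma>d-1$. The lower bound in Theorem \ref{thE} is proved in Section \ref{s3}. The upper bound follows by applying the next result to $\inf_{\partial B}u-u$.

\begin{theorem}\label{thE2}
Let $\Lambda_e(1)<\infty$, $u\in W^2_{d,\loc}(B)\cap C(\bar B)$, and $u\le0$ on $\partial B$. Set
$\Gamma(u)=\{x\in B: D^2u\le0,\ (1-|x|)|Du|\le u\}$.
Then for $x_0\in B$
$$
u_+^d(x_0)\le N(d)\Lambda_e(\psi(x_0))\int_{\Gamma(u)}w(\psi)|\det D^2u|\,dx .
$$
\end{theorem}

We need a lemma, which will also serve in the parabolic case. Let $U\in C(\bar B)$ be nonnegative and vanish near $\partial B$. Let $s\in(0,1]$, and assume that
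\begin{equation}\label{norm}
\max_{\psi\le s}U=1 .
\end{equation}
For $\ep\in[0,1]$ and $p\in\bR^d$ write $r=|p|$, $\theta=p/r$, and
$$
v_\ep(p)=\max\{p\cdot x+U(x):x\in\bar B,\ \psi(x)\le\ep\}.
$$
The function $v_\ep$ is convex and nondecreasing in $\ep$. Also $v_\ep\ge r$, with equality for large $r$. At the points of differentiability, $X_\ep=Dv_\ep$ is the maximizing point, so $0\le\psi(X_\ep)\le\ep$ (a.e.).

Take a bounded Borel function $\eta\ge0$ with $\int_0^\infty\eta\,dr\le1/16$, and set
$$
z(r)=\frac14+2\int_r^\infty\eta\,d\sigma\in\Big[\frac14,\frac38\Big],
\qquad \Phi_\ep=(v_\ep-r-z(r))_+,
$$
$$
I_\ep(r)=r^{1-q}\int_{|p|=r}\Phi_\ep\,dS,\qquad R=\frac1{2s}\ge\frac12 .
$$

\begin{lemma}\label{mono}
(a) If $\ep\le s$ and $1/2\le r_1<r_2$, then
$$
\Big(1-\frac3{8r_1}\Big)I_\ep(r_1)\le I_\ep(r_2)
+\frac12\int_{r_1<r<r_2,\ \Phi_\ep>0}r^{1-q}\big(\psi(X_\ep)-\eta(r)\big)\,dp .
$$

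(b) We have $I_s(r)\ge c_0(d)$ for $R\le r\le9R/8$.
\end{lemma}

Proof. (a) We drop the index $\ep$. Since $v-r=U(X)-r(1-X\cdot\theta)$ and $U(X)\le1$, on the set $\{\Phi>0,\ r\ge1/2\}$ we have
\begin{equation}\label{angle}
\frac12\le2-\frac3{4r}\le1+X\cdot\theta\le2 .
\end{equation}
Let $\zeta=\zeta(r)\ge0$ be Lipschitz with compact support in $[1/2,\infty)$, and put $\varphi=\zeta r^{1-q}\Phi$. By convexity, $\Delta(v+r)\ge(d-1)/r$ in the sense of distributions. Hence
$$
\int D\varphi\cdot(X+\theta)\,dp\le-(d-1)\int\frac{\varphi}{r}\,dp .
$$
On $\{\Phi>0\}$ we have $D\Phi=X-\theta+2\eta\theta$, and $(X-\theta)\cdot(X+\theta)=-\psi(X)$. Therefore, on this set,
$$
D\varphi\cdot(X+\theta)=\Big(\zeta'r^{1-q}\Phi-(q-1)\frac\varphi r+2\eta\zeta r^{1-q}\Big)(1+X\cdot\theta)-\zeta r^{1-q}\psi(X),
$$
while $D\varphi=0$ (a.e.) off it. Since $2(q-1)=d-1$, \eqref{angle} gives
$$
\int\zeta'r^{1-q}\Phi\,(1+X\cdot\theta)\,dp\le\int_{\Phi>0}\zeta r^{1-q}\big(\psi(X)-\eta\big)\,dp .
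$$
Let $\zeta$ be trapezoidal and tend to the indicator of $(r_1,r_2)$. Using the lower bound in \eqref{angle} near $r_1$ and the upper bound near $r_2$, we get (a).

(b) Let the maximum in \eqref{norm} be attained at $y=|y|\theta_0$, $|\theta_0|=1$. Then $1-|y|\le s$, and for $r\le9R/8$
$$
v_s(r\theta)-r\ge1-r(1-y\cdot\theta)\ge\frac7{16}-\frac r2|\theta-\theta_0|^2 .
$$
So $\Phi_s\ge1/32$ on the cap $r|\theta-\theta_0|^2\le1/16$ of the sphere $|p|=r$. For $r\ge1/2$ the area of this cap is at least $c_0r^{q-1}$. \qed

\medskip
{\bf Proof of Theorem \ref{thE2}}. We may assume that $u$ is smooth and negative on $\partial B$. Indeed, take $\gamma>0$ and let $u_n$ be mollifications of a continuous extension of $u-\gamma$. For large $n$ the sets $\Gamma(u_n)$ lie in a fixed compact subset of $B$. Along a subsequence, $Du_n\to Du$ (a.e.). The product of the positive parts of the eigenvalues of $-D^2u_n$ converges in $L_{1,\loc}$ to the same product for $u$. Hence the upper limit of the right-hand sides for $u_n$ is at most the right-hand side for $u$, and we can then let $\gamma\downarrow0$.

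Let $u(x_0)>0$, $s=\psi(x_0)$, and $U=u_+$. By homogeneity we may assume \eqref{norm}. Define
$$
\eta(r)=2\,\big|\{\sigma\in(0,s):w(\sigma)/\sigma\le2Ar^{1-q}\}\big| .
$$
By Fubini's theorem $\int_0^\infty\eta\,dr=2(2A\Lambda_e(s))^{1/(q-1)}$. We choose $A=c_0(d)/\Lambda_e(s)$ so that this equals $1/16$.

If $\sigma\in(0,s]$ and $w(\sigma)/\sigma\le Ar^{1-q}$, then by monotonicity of $w$ the interval $(\sigma/2,\sigma)$ lies in the set defining $\eta(r)$, and so $\eta(r)\ge\sigma$. Consequently,
$$
r^{1-q}(\sigma-\eta(r))\le w(\sigma)/A\quad\text{for all }\sigma\in(0,s],\ r>0 .
$$
Lemma \ref{mono} with $\ep=s$, $r_1=R$, and large $r_2$ now yields
\begin{equation}\label{dual}
1\le N\Lambda_e(s)\int_{v_s>r}w(\psi(X_s))\,dp .
\end{equation}

Let $v_s(p)>|p|$ and let $X_s(p)$ exist. The function $p\cdot x+U(x)$ attains its maximum over $\bar B$ at a point $x$ with $\psi(x)\ge\psi(X_s(p))$. Indeed, take $x=X_s(p)$ if $v_1(p)=v_s(p)$; otherwise every maximizer has $\psi(x)>s$. At this point $u(x)>|p|-p\cdot x\ge(1-|x|)|p|$. Hence $Du(x)=-p$ and $x\in\Gamma(u)$. By the area formula, the integral in \eqref{dual} is at most $\int_{\Gamma(u)}w(\psi)|\det D^2u|\,dx$. Since $u(x_0)\le1$, the result follows. \qed

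\section{The parabolic estimate in a round cylinder}\label{s2}

\begin{theorem}\label{thP}
For $x_0\in B$, let $\cN_p(x_0)\in[0,\infty]$ be the infimum of the constants $\cN$ such that
$$
\big(\inf_{\partial'C}u-u(0,x_0)\big)_+^{d+1}\le\cN\int_Cw(\psi)\,\partial_tu\det D^2u\,dxdt
$$
for all $u\in W^{1,2}_{d+1,\loc}(C)\cap C(\bar C)$ that are convex in $x$ and nondecreasing in $t$. Then, with $N=N(d)$,
$$
N^{-1}\Lambda_p(\psi(x_0))\le\cN_p(x_0)\le N\Lambda_p(\psi(x_0)).
$$
\end{theorem}

\begin{corollary}
Let $w(\sigma)=\sigma^\alpha$. If $0\le\alpha<q$, then $\cN_p$ is comparable to $(q-\alpha)^{-q}\psi^{q-\alpha}$, uniformly in $\alpha$. If $\alpha=q$, then $\cN_p\equiv\infty$. For a weight equal to $\sigma^q|\ln\sigma|^\gamma$ near zero, $\cN_p$ is finite if and only if $\gamma>(d+1)/2$.
\end{corollary}

Thus the elliptic and parabolic problems have the same critical power but different classes of admissible weights. Again the lower bound is proved in Section \ref{s3}, and the upper bound follows from a more general statement.

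\begin{theorem}\label{thP2}
Let $\Lambda_p(1)<\infty$, $u\in W^{1,2}_{d+1,\loc}(C)\cap C(\bar C)$, and $u\le0$ on $\partial'C$. Set
$\Gamma(u)=\{(t,x)\in C:\partial_tu\le0,\ D^2u\le0,\ (1-|x|)|Du|\le u\}$.
Then for $t_0\in[0,T]$ and $x_0\in B$
$$
u_+^{d+1}(t_0,x_0)\le N(d)\Lambda_p(\psi(x_0))\int_{\Gamma(u)}w(\psi)|\partial_tu\det D^2u|\,dxdt .
$$
\end{theorem}

Proof. By continuity we may take $t_0>0$ and work in $(t_0,T)\times B$. As before, we may assume that $u$ is smooth and negative on the parabolic boundary, and that $u(t_0,x_0)>0$. Put $s=\psi(x_0)$ and $U(x)=\max_{t_0\le t\le T}u_+(t,x)$, and assume \eqref{norm}. Let $\mathsf M$ be the measure on $\Gamma(u)$ with density $|\partial_tu\det D^2u|$. We claim that
\begin{equation}\label{vol}
\int_{\bR^d}(v_1-v_\ep)\,dp\le\mathsf M(\psi>\ep).
\end{equation}

Let $v_\ep(p)<h<v_1(p)$. The function $p\cdot x+u(t,x)-h$ is negative on the parabolic boundary and where $\psi\le\ep$, and it is positive somewhere. Let $(t,x)$ be a zero of it with the largest $t$. Then $(t,x)\in\Gamma(u)$, $\psi(x)>\ep$, and
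$$
(p,h)=(-Du,\ u-x\cdot Du)(t,x).
$$
The Jacobian of the map on the right has absolute value $|\partial_tu\det D^2u|$. So \eqref{vol} follows from the area formula.

Now take
$$
\eta(r)=\big|\{\sigma\in(0,s):w(\sigma)\le Ar^{-q}\}\big|,\qquad A=16^{-q}/\Lambda_p(s).
$$
This function is nonincreasing, does not exceed $s$, and has integral $1/16$. Moreover,
\begin{equation}\label{etaP}
r\ge R,\quad \eta(r)<\sigma\le1\quad\Longrightarrow\quad r^{-q}\le w(\sigma)/A .
\end{equation}
For $\sigma\le s$ this follows from the definition of $\eta$. For $\sigma>s$ it follows from $w(\sigma)\ge w(s)\ge s^q/\Lambda_p(s)\ge AR^{-q}$.

Set $R_n=(9/8)^nR$, $\ep_0=s$, and $\ep_n=\eta(R_{n+1})$ for $n\ge1$. By \eqref{vol}, for each $n\ge0$ there is $r_n\in(R_n,R_{n+1})$ such that
$$
\int_{|p|=r_n}(v_1-v_{\ep_{n+1}})\,dS\le8R_n^{-1}\mathsf M(\psi>\ep_{n+1}).
$$
Hence
$$
I_{\ep_n}(r_n)\le I_{\ep_{n+1}}(r_n)+8R_n^{-q}\mathsf M(\psi>\ep_{n+1}).
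$$
For $r_n<r<r_{n+1}$ we have $\psi(X_{\ep_{n+1}})\le\ep_{n+1}\le\eta(r)$. So Lemma \ref{mono}(a) gives
$$
I_{\ep_{n+1}}(r_n)\le\Big(1-\frac3{8R_n}\Big)^{-1}I_{\ep_{n+1}}(r_{n+1}).
$$
The product of these factors over $n$ is bounded by an absolute constant, and $I_{\ep_n}(r_n)=0$ for large $n$. Iterating and using Lemma \ref{mono}(b), we obtain
$$
1\le NI_s(r_0)\le N\int\sum_{n:\,\eta(R_{n+2})<\psi}R_n^{-q}\,d\mathsf M .
$$
The sum is the tail of a geometric series, and by \eqref{etaP} it is at most $Nw(\psi)/A$. Since $u(t_0,x_0)\le1$, this completes the proof. \qed

\section{Lower bounds in the ball and the round cylinder}\label{s3}

Here we finish the proofs of Theorems \ref{thE} and \ref{thP}. Remark 1.3 of \cite{Kr} uses a cone with one vertex near $\partial B$. We use many vertices on one radius. Recall that $m=q-1$ in the elliptic case and $m=q$ in the parabolic case.

\medskip
{\em Step 1: the vertices.} We may assume that $x_0=|x_0|e_1$. Put $s=\psi(x_0)$ and, for $n\ge1$,
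$$
\tau_n=2^{-n-2}s,\qquad y_n=(1-\tau_n)e_1,\qquad w_n=w(4\tau_n).
$$
Fix $n_1$ and let
$$
S=\sum_{n\le n_1}(\tau_n^q/w_n)^{1/m},\qquad a_n=S^{-1}(\tau_n^q/w_n)^{1/m}.
$$
Since $w$ is nondecreasing, $\lim_{n_1\to\infty}S^m\ge c_0\Lambda(s)$. Also
\begin{equation}\label{an}
\sum_{n\le n_1}a_n=1,\qquad w_na_n^m\tau_n^{-q}=S^{-m}.
\end{equation}
From now on we keep only the indices $n\le n_1$ with $a_n\ge\tau_n$. As $\sum\tau_n\le1/4$, the sum of the remaining $a_n$ is at least $3/4$. For the remaining indices define
$$
h_n=\sum_{k\ge n}a_k,\qquad l_n(p)=p\cdot y_n+h_n,\qquad
V_n=\max\big(|p|,\ \max_{k>n}l_k\big),
$$
and $E_n=\{l_n>V_n\}$.

Write $p=(p^1,p')$. On $E_n$ we have $|p|<(1-\tau_n)p^1+1$. So either $p^1<0$ and $|p|<1$, or $p^1\ge0$ and $|p'|^2<2p^1+1$. Compare $l_n$ with the next function $l_k$, or with $p^1$ if $n$ is the last index. This gives
$$
0<l_n-V_n\le a_n-\tau p^1\quad\text{on }E_n,\quad\text{for some }\tau\in[\tau_n/2,\tau_n].
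$$
Hence $p^1<2a_n/\tau_n$ and $l_n-V_n\le2a_n$ on $E_n$. Since $a_n\ge\tau_n$, it follows that
\begin{equation}\label{cells}
|E_n|\le N(a_n/\tau_n)^q,\qquad \int(l_n-V_n)_+\,dp\le Na_n(a_n/\tau_n)^q .
\end{equation}

\medskip
{\em Step 2: the functions.} Let $\lambda_n(t)$ be smooth nondecreasing functions with $\lambda_n(0)=0$ and $\lambda_n(T)=1$, such that $\lambda_k(t)=0$ for all $k>n$ whenever $\lambda_n'(t)\ne0$. For small $\gamma>0$ set
$$
v(t,p)=\max\big(|p|,\ \max_n[l_n(p)-\lambda_n(t)]\big),
$$
$$
u(t,x)=\max_{p\in\bR^d}\big[p\cdot x-v(t,p)-\gamma|p|^2/2\big].
$$
The function $u$ is convex in $x$, and $Du$ is Lipschitz in $x$. It is Lipschitz and nondecreasing in $t$. Also $u\le0$ in $\bar C$, and $u(T,\cdot)=0$ in $\bar B$.

Choose $\bar R$ so that $l_n(p)<|p|$ for all $n$ and $|p|\ge\bar R$. Taking $p=\bar Rx$, we see that $u\ge-\gamma\bar R^2/2$ for $|x|=1$. For the first index $n$ we have $u(0,y_n)\le-h_n\le-3/4$. The point $x_0$ is a convex combination of $y_n$ and $-e_1$ in which $y_n$ has weight at least $1/2$. Thus $u(0,x_0)\le-3/8$, and for small $\gamma$
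\begin{equation}\label{depth}
\inf_{\partial'C}u-u(0,x_0)\ge1/4 .
\end{equation}

\medskip
{\em Step 3: the integrals.} Fix $t$. Up to a null set, $\bR^d$ is the union of the open sets $P_n(t)$, on which $l_n-\lambda_n(t)$ is the only largest term in $v$, and the open set $P$, on which $p\ne0$ and $|p|$ is the only largest term. By the area formula, $\det D^2u=0$ (a.e.) on the preimage of the null set under $Du$.

The relation $p=Du(t,x)$ means that $x-\gamma p$ is a subgradient of $v(t,\cdot)$ at $p$. If $p\in P$, then $|x|>1$. If $p\in P_n(t)$, then $x=y_n+\gamma p$ with $|p|<\bar R$, and near $(t,x)$
$$
u=\lambda_n(t)-h_n+|x-y_n|^2/(2\gamma).
$$
In this case $\psi(x)\le4\tau_n$ if $\gamma$ is small. Therefore
$$
\int_Bw(\psi)\det D^2u(0,x)\,dx\le\sum_nw_n|P_n(0)|\le\sum_nw_n|E_n|,
$$
$$
\int_Cw(\psi)\partial_tu\det D^2u\,dxdt\le\sum_nw_n\int_0^T\lambda_n'|P_n(t)|\,dt
\le\sum_nw_n\int(l_n-V_n)_+\,dp .
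$$
In the last step we used that $P_n(t)\subset\{l_n-V_n>\lambda_n(t)\}$ whenever $\lambda_n'(t)\neq0$.

By \eqref{an} and \eqref{cells}, the first integral is at most $NS^{-m}$ if $m=q-1$, and the second is at most $NS^{-m}$ if $m=q$. Together with \eqref{depth}, this shows that $\cN_e(x_0)$, respectively $\cN_p(x_0)$, is at least $c_0S^m$. Letting $n_1\to\infty$ gives both lower bounds. \qed

\section{Linear equations with lower order terms in $B$ and $C$}\label{s4}

Consider, in $B$ and in $C$ respectively,
\begin{equation}\label{L}
L=a^{ij}D_{ij}+b^iD_i-c,\qquad L=a^0\partial_t+a^{ij}D_{ij}+b^iD_i-c .
\end{equation}
Assume that the coefficients are measurable, $a=(a^{ij})$ is symmetric and nonnegative, $a^0\ge0$, and $c\ge0$. Assume also that $\tr a>0$, respectively $a^0+\tr a>0$, and that $|b|\le K\mu$, where $\mu$ is the smallest eigenvalue of $a$. The following result extends Theorems 2.1 and 6.1 of \cite{Kr} to all admissible weights. We set $0/0=0$.

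\begin{theorem}\label{thL}
Suppose that $\Lambda(1)<\infty$, and let $u$ belong to $W^2_{d,\loc}(B)\cap C(\bar B)$, respectively to $W^{1,2}_{d+1,\loc}(C)\cap C(\bar C)$. Then, with $N=N(d,K)$,
$$
u\le\sup_{\partial B}u_++N\Lambda_e^{1/d}(\psi)\Big(\int_Bw(\psi)\frac{(Lu)_-^d}{\det a}\,dx\Big)^{1/d}\quad\text{in }B,
$$
$$
u\le\sup_{\partial'C}u_++N\Lambda_p^{1/(d+1)}(\psi)\Big(\int_Cw(\psi)\frac{(Lu)_-^{d+1}}{a^0\det a}\,dxdt\Big)^{1/(d+1)}\quad\text{in }C .
$$
\end{theorem}

\begin{remark}
The factors involving $\Lambda$ are optimal here as well. Take $u$ from Section \ref{s3} and $\hat u=u+\ep(|x|^2+t)$. Apply the estimates to $-\hat u$ with $a=(D^2\hat u)^{-1}$, $a^0=1/\partial_t\hat u$, $b=0$, $c=0$, and let $\ep\downarrow0$.
\end{remark}

{\bf Proof of Theorem \ref{thL}}. By subtracting a positive constant we may assume that $u$ is negative on the boundary (the parabolic boundary in the case of $C$). We may also assume that $u$ is positive somewhere. Let $F^\nu$ be the integral in the statement and let $\Theta=\Lambda^{1/\nu}(\psi)$. We use the barrier of Lemma 2.2 of \cite{Kr} with a different source:
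$$
k(\sigma)=K\frac{\Lambda^{1/\nu}(1-\sigma^2)}{1-\sigma},\qquad
\Psi(x)=\int_{|x|}^1\int_0^\varrho e^{K(\varrho-\sigma)}k(\sigma)\,d\sigma d\varrho .
$$
It is concave and nonnegative, and its radial derivatives satisfy $\Psi''+K|\Psi'|=-k$. Hence $L\Psi\le-\mu k(|x|)$.

Monotonicity of $w$ implies that $s^{-q}\Lambda(s)$ is nonincreasing, and $q/\nu\le3/4$. So for $\sigma<|x|$
$$
\Lambda^{1/\nu}(1-\sigma^2)\le\Theta(x)\Big(\frac{1-\sigma}{1-|x|}\Big)^{3/4}.
$$
For $\sigma\ge|x|$ the left-hand side is at most $\Theta(x)$. It follows that
$$
\Psi(x)\le e^K\int_0^1k(\sigma)\min(1-\sigma,1-|x|)\,d\sigma\le5Ke^K\Theta(x).
$$

Let $\lambda>0$ be the maximum of $u/(\Psi+\Theta)$, and put $\tilde u=u-\lambda\Psi$. Then $\tilde u\le\lambda\Theta$, with equality at some point where $|x|<1$. On $\Gamma(\tilde u)$ we have $\tilde u\ge0$ and
$$
|b|\,|D\tilde u|\le K\mu\lambda\Theta/(1-|x|)=\lambda\mu k(|x|).
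$$
Therefore, on this set,
$$
L\tilde u-b^iD_i\tilde u+c\tilde u\ge Lu .
$$
The left-hand side is the principal part of $L\tilde u$. By the inequality between the arithmetic and geometric means, the integral for $\tilde u$ in Theorem \ref{thE2} or \ref{thP2} is at most $F^\nu$. Applying that theorem at the point where $\tilde u=\lambda\Theta$, we get $\lambda\le NF$. Hence $u\le\lambda(\Psi+\Theta)\le NF\Theta$. \qed

\section{Uniformly nondegenerate equations in general domains}\label{s5}

Let $\Omega\subset\bR^d$ be a bounded domain of diameter $R_1$, and let $\Pi=(0,T)\times\Omega$. We assume that each point of $\partial\Omega$ lies on the boundary of an open ball of radius $R_0$ disjoint from $\Omega$. All bounded $C^{1,1}$ domains and all bounded convex domains have this property.

Let $L$ be given by \eqref{L} with $a^0=1$ and measurable coefficients. Assume that $c\ge0$ is bounded and that, for some $\delta\in(0,1]$ and $K\ge0$,
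\begin{equation}\label{ell}
\delta I\le a\le\delta^{-1}I,\qquad|b|\le K .
\end{equation}
Put
$$
\kappa=c_1(d)\,\delta e^{-\pi/(2\delta)},\qquad\beta=(d-\alpha)/\nu,
$$
where $c_1(d)>0$ is fixed in Lemma \ref{sing}.

\begin{theorem}\label{main}
Let $d-\nu<\alpha<d+\kappa$. Then for $u\in W^2_{d,\loc}(\Omega)\cap C(\bar\Omega)$, respectively for $u\in W^{1,2}_{d+1,\loc}(\Pi)\cap C(\bar\Pi)$,
\begin{align}
u(x)&\le\sup_{\partial\Omega}u_++N\rho^\beta(x)\Big(\int_\Omega\rho^\alpha(Lu)_-^d\,dy\Big)^{1/d},\label{mE}\\
u(t,x)&\le\sup_{\partial'\Pi}u_++N\rho^\beta(x)\Big(\int_\Pi\rho^\alpha(Lu)_-^{d+1}\,dyds\Big)^{1/(d+1)},\label{mP}
\end{align}
where $N=N(d,\delta,K,\alpha,R_0,R_1)$. For $\alpha=d-\nu$ the same estimates hold with $\rho\,(\ln(R_1/\rho))^{1-1/\nu}$ in place of $\rho^\beta$.
\end{theorem}

In particular, $\alpha=d$ in \eqref{mE} gives
$$
\sup_\Omega u\le\sup_{\partial\Omega}u_++N\|\rho\,(Lu)_-\|_{L_d(\Omega)} .
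$$

\begin{remark}
Theorem 3.1 of \cite{Kr} is printed with $\rho^\alpha$ inside the $L_d$-norm. We read this as $\rho^{\alpha/d}$, in agreement with Theorems 2.1 and 4.1 there, and similarly for Theorem 7.1. The literal elliptic statement would contradict part (a) below for $\alpha>1/2$.
\end{remark}

\begin{theorem}\label{sharp}
Let $\Omega$ be a bounded $C^{1,1}$ domain and let $K=0$.

(a) The exponent $\beta$ in \eqref{mE} and \eqref{mP} cannot be increased, even for the Laplace and heat operators.

(b) Let $\alpha^*(\delta)$ be the supremum of those $\alpha$ for which \eqref{mE} holds with one constant for all operators satisfying \eqref{ell}. Then
$$
\lim_{\delta\downarrow0}\delta\ln(\alpha^*(\delta)-d)=-\pi/2 .
$$

(c) If $\alpha>d$ and $\delta$ is sufficiently small, then \eqref{mP} does not hold with one constant for all operators satisfying \eqref{ell}.
\end{theorem}

\begin{remark}
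The logarithm for $\alpha=0$ in the elliptic case is also needed. The Green's function of $\Delta$ in $B$ is at least $c_0\rho(x)\rho(y)|x-y|^{-d}$ for $|x-y|\ge\max(\rho(x),\rho(y))/2$. So its $L_{d/(d-1)}$-norm in $y$ is at least $c_0\rho(x)|\ln\rho(x)|^{1-1/d}$ for $x$ near $\partial B$.
\end{remark}

\section{Estimates for It\^o processes}\label{s6}

We keep the notation and assumptions of Section \ref{s5}. Let $W_t$ be a multidimensional Wiener process relative to a filtration $\{\cF_t\}$. For $x\in\Omega$ let
$$
x_t=x+\int_0^t\sigma_s\,dW_s+\int_0^tb_s\,ds,
$$
where $\sigma_t$ and $b_t$ are progressively measurable, and $a_t=\sigma_t\sigma_t^*/2$ and $b_t$ satisfy \eqref{ell}. Let $\tau$ be the first exit time of $x_t$ from $\Omega$.

In the elliptic case $f$ denotes a nonnegative Borel function on $\Omega$, and in the parabolic case one on $(0,\infty)\times\Omega$. In both cases we write $f(t,x_t)$, and $L_\nu$-norms are taken over the domain of $f$. The following result improves Theorems 4.1 and 8.1 of \cite{Kr}.

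\begin{theorem}\label{stoch}
If $d-\nu<\alpha<d+\kappa$, then, with $N$ as in Theorem \ref{main},
$$
E\int_0^\tau f(t,x_t)\,dt\le N\rho^\beta(x)\|\rho^{\alpha/\nu}f\|_{L_\nu}.
$$
For $\alpha=d-\nu$ this holds with $\rho\,(\ln(R_1/\rho))^{1-1/\nu}$ in place of $\rho^\beta$.
\end{theorem}

We rely on Krylov's unweighted estimate (Chapter 2 of \cite{KrB}), in the following rescaled and conditional form. Let $\gamma$ be a stopping time, and let $\gamma'$ be the first exit time after $\gamma$ from a fixed ball of radius $r\le2R_1$. Then on $\{\gamma<\infty\}$
\begin{equation}\label{loc}
E\Big(\int_\gamma^{\gamma'}f(t,x_t)\,dt\ \Big|\ \cF_\gamma\Big)\le N(d,\delta,K,R_1)\,r^{d/\nu}\|f\|_{L_\nu}.
\end{equation}
In particular, the Green's measure $G(A)=E\int_0^\tau I_A(x_t)\,dt$ on $\Omega$ is absolutely continuous, and $E\tau\le N$. We need two further properties of $G$. In their proofs $L_t=a_t^{ij}D_{ij}+b_t^iD_i$.

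\begin{lemma}\label{layer}
For $0<r\le3R_1$ we have $G(\rho\le r)\le Nr\min(r,\rho(x))$.
\end{lemma}

Proof. On $\bar\Omega$ we have $\rho(y)=\inf_z|y-z|-R_0$, where $z$ runs over the centers of the open balls of radius $R_0$ disjoint from $\Omega$. Extend $\rho$ by this formula. For small $\ep$ its mollifications $\rho_\ep$ satisfy $|D\rho_\ep|\le1$ and $D^2\rho_\ep\le(2/R_0)I$ in $\Omega$, and $|D\rho_\ep|\to1$ (a.e.) in $\Omega$. Hence $L_t\rho_\ep\le\delta N_1$, where $N_1=N_1(d,\delta,K,R_0)$.

Take a continuous $k:\bR\to[0,1]$ equal to $1$ on $(-\infty,r]$ and to $0$ on $[2r,\infty)$. Define $\varphi$ by
$$
\varphi(0)=0,\qquad\varphi'(s)=\int_s^\infty e^{N_1(\sigma-s)}k(\sigma)\,d\sigma .
$$
Then $\varphi''=-N_1\varphi'-k\le0$, and $\varphi(s)\le Nr\min(r,s)$ for $s\ge0$. Furthermore,
$$
L_t\varphi(\rho_\ep)\le\delta\big(N_1\varphi'(\rho_\ep)+\varphi''(\rho_\ep)|D\rho_\ep|^2\big),
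$$
and the right-hand side converges boundedly and almost everywhere to $-\delta k(\rho)$. It\^o's formula and the absolute continuity of $G$ give $\delta\int k(\rho)\,dG\le\varphi(\rho(x))$. \qed

\medskip
Given a unit vector $e$, let $\phi$ be the angle between $y$ and $e$, and let $V(y)=|y|^{-\gamma}g(\phi)$. In an orthonormal frame beginning with the radial and angular vectors $e_r$, $e_\phi$,
\begin{equation}\label{hess}
|y|^{2+\gamma}D^2V=
\begin{pmatrix}\gamma(\gamma+1)g&-(\gamma+1)g'\\-(\gamma+1)g'&g''-\gamma g\end{pmatrix}
\oplus(g'\cot\phi-\gamma g)I_{d-2}.
\end{equation}

\begin{lemma}\label{sing}
If $c_1(d)$ is small enough, then for all $\bar y\in\partial\Omega$ and $r>0$
$$
G(\Omega\cap B_r(\bar y))\le Nr^{2+\kappa}\rho^{-\kappa}(x).
$$
\end{lemma}

Proof. Let $\bar y=0$, and let $-R_0e$ be the center of an exterior ball touching $\partial\Omega$ there. Then $\cos\phi\ge-|y|/(2R_0)$ in $\Omega$. Put
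$$
M=1+1/\delta,\qquad H=\cosh M\phi,\qquad H_0=e^{M\pi/2+1}.
$$
If $r_0$ is small, then in $\Omega\cap B_{r_0}(0)$ we have $(\cot\phi)_-\le\delta/(dM)$ and $1\le H\le H_0$.

Apply \eqref{hess} with $\gamma=0$ and $g=H$, and note that $0\le H'\le MH$. The $2\times2$ block has one eigenvalue $\lambda\ge H''=M^2H$, and the other is $-(H')^2/\lambda\ge-H$. The remaining eigenvalues are at least $-\delta H/d$. Hence
$$
|y|^2a_t^{ij}D_{ij}H\ge(\delta M^2-\delta^{-1}-1)H\ge H .
$$
For $V=|y|^{-\kappa}(2H_0-H)$ formula \eqref{hess} now gives
$$
|y|^{2+\kappa}a_t^{ij}D_{ij}V\le-H+N(d)\delta^{-1}\kappa(H_0+MH)\le-\tfrac12 ,
$$
provided that $c_1(d)$ is small. Here we used $H\ge1$ and $M\le H_0$.

After decreasing $r_0$ to absorb the drift, we have $L_tV\le-|y|^{-2-\kappa}/4$ in $\Omega\cap B_{r_0}(0)$. Let $\zeta\in C_0^\infty(B_{r_0}(0))$ be a cutoff function equal to $1$ in $B_{r_0/2}(0)$. Then $\zeta V\ge0$ and $L_t(\zeta V)\le N-|y|^{-2-\kappa}/4$ in $\Omega$. It\^o's formula in subdomains exhausting $\Omega$ yields
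$$
\int_\Omega|y|^{-2-\kappa}\,G(dy)\le N(|x|^{-\kappa}+E\tau)\le N\rho^{-\kappa}(x),
$$
and the assertion follows. \qed

\medskip
{\bf Proof of Theorem \ref{stoch}}. Fix $r=2^{-k}R_1$, $k\ge1$, and let $S=\{y\in\Omega:r\le\rho(y)<2r\}$. Cover $S$ by balls $Q_j=B_{r/4}(y_j)$, $y_j\in S$, such that the balls $Q_j'=B_{r/2}(y_j)$ have overlap at most $N(d)$. Note that $\bar Q_j'\subset\Omega$.

Consider the successive excursions of $x_t$ that begin on reaching $\bar Q_j$ and end on leaving $Q_j'$. Let $n_j$ be the expected number of those beginning before $\tau$; each of them also ends before $\tau$. By It\^o's formula for $|y-y_j|^2$, each excursion has conditional mean duration at least $c_0r^2$. Hence $n_j\le Nr^{-2}G(Q_j')$.

Each $Q_j'$ lies in $\{\rho\le3r\}$ and in a ball of radius $3r$ centered on $\partial\Omega$. So Lemmas \ref{layer} and \ref{sing} give
$$
\sum_jn_j\le N\min(1,\rho(x)/r),\qquad\max_jn_j\le N(r/\rho(x))^\kappa .
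$$
With $\nu'=\nu/(\nu-1)$, it follows that
$$
\Big(\sum_jn_j^{\nu'}\Big)^{1/\nu'}\le\Big(\sum_jn_j\Big)^{1/\nu'}\big(\max_jn_j\big)^{1/\nu}
\le N\min\Big(\frac{\rho(x)}r,\Big(\frac r{\rho(x)}\Big)^{\kappa/\nu}\Big).
$$
Applying \eqref{loc} to each excursion, and then H\"older's inequality, we obtain
\begin{align*}
E\int_0^\tau(fI_S)(t,x_t)\,dt&\le Nr^{d/\nu}\sum_jn_j\|fI_{S\cap Q_j}\|_{L_\nu}\\
&\le N\rho^\beta(x)\min\big(\xi_k^{\beta-1},\xi_k^{\beta+\kappa/\nu}\big)\|\rho^{\alpha/\nu}fI_S\|_{L_\nu},
\end{align*}
where $\xi_k=2^{-k}R_1/\rho(x)$.

Now sum over $k$ and use H\"older's inequality again. The condition on $\alpha$ means that $-\kappa/\nu<\beta<1$, so the sequence of minima is bounded in $\ell_{\nu'}$. If $\beta=1$, its norm is at most $N(\ln(R_1/\rho(x)))^{1/\nu'}$. \qed

\medskip
{\bf Proof of Theorem \ref{main}}. In the elliptic case take a domain $\Omega'\Subset\Omega$ containing $x$. Mollify $u$ and the coefficients, after extending $L$ as the Laplacian outside $\Omega$. We obtain smooth $u_n$ and operators $L_n$ satisfying \eqref{ell}, such that $u_n\to u$ uniformly in $\bar\Omega'$ and $L_nu_n\to Lu$ in $L_d(\Omega')$.

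Let $x_t$ be the diffusion corresponding to the first and second order terms of $L_n$. It\^o's formula up to the exit time from $\Omega'$, with discount rate $c_n\ge0$, gives
$$
u_n(x)\le\sup_{\partial\Omega'}(u_n)_++E\int_0^\tau\big(I_{\Omega'}(L_nu_n)_-\big)(x_t)\,dt .
$$
Apply Theorem \ref{stoch} in $\Omega$, let $n\to\infty$, and then let $\Omega'\uparrow\Omega$. In the parabolic case argue in the same way in $(t,T')\times\Omega'$, where $0<t<T'<T$, and let also $T'\uparrow T$. \qed

\section{Sharpness in general domains}\label{s7}

{\bf Proof of Theorem \ref{sharp}}. (a) Take $u(y)=\zeta((y-x)/\rho(x))$, where $\zeta\in C_0^\infty(B_{1/2}(0))$ and $\zeta(0)=1$. Then $u(x)=1$ and $\|\rho^{\alpha/d}\Delta u\|_{L_d}\le N\rho^{-\beta}(x)$. Let $x$ approach the boundary. In the parabolic case multiply $u$ by a bump function of $t$ on the scale $\rho^2(x)$.

\medskip
In the rest of the proof, $0\in\partial\Omega$ and $e$ is the inner unit normal there.

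\medskip
(b) Theorem \ref{main} gives $\alpha^*\ge d+\kappa$. For the opposite bound fix $\ep\in(0,1/2)$ and $\phi_1=\pi/2-\ep$. Choose $r_1$ so that $\{\phi\le\phi_1,\ 0<|y|\le r_1\}\subset\Omega$. Set
$$
M=(1-\ep)/\delta,\quad H_1=\cosh M\phi_1,\quad g=H_1-\cosh M\phi,\quad V=|y|^{-\gamma}g,
$$
with $\gamma>0$ to be chosen. In the cone $\phi<\phi_1$ take $a=\delta I+M\xi\xi^*$, where $\xi=e_r+M^{-1}e_\phi$. Elsewhere, and on the axis, take $a=I$. For small $\delta$, condition \eqref{ell} holds.

Write $z=M\phi$. From \eqref{hess} and $\cot\phi\le1/\phi$ we get, in the cone,
\begin{align*}
|y|^{2+\gamma}\xi^i\xi^jD_{ij}V&\ge\gamma g(1-M^{-2})+2\sinh z-\cosh z,\\
|y|^{2+\gamma}\Delta V&\ge-d\gamma g-M^2\big(\cosh z+(d-2)z^{-1}\sinh z\big).
\end{align*}
So for small $\delta$ we have $M^{-1}|y|^{2+\gamma}a^{ij}D_{ij}V\ge\gamma g/2+F(z)$ (a.e.), where
$$
F(z)=2\sinh z-\cosh z-(1-\ep)\big(\cosh z+(d-2)z^{-1}\sinh z\big).
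$$
There are $z_0$ and $N_0>0$, depending only on $d$ and $\ep$, such that $F\ge0$ for $z\ge z_0$ and $F\ge-N_0$ everywhere. For small $\delta$ we have $g\ge H_1/2$ when $z\le z_0$. Thus $V$ is a subsolution in the cone if $\gamma=4N_0/H_1$.

Let $u=(V-H_1r_1^{-\gamma})_+^3$ in the cone and $u=0$ outside it. Then $u$ is $C^2$ away from the origin and vanishes on $\partial\Omega\setminus\{0\}$. Also $Lu:=a^{ij}D_{ij}u\ge0$ (a.e.), and $u(x)>0$ at some $x\in\Omega$. Put $u_\ell=\zeta(|y|/\ell)u$, where $\zeta$ is smooth, $\zeta=0$ on $[0,1]$, and $\zeta=1$ on $[2,\infty)$. For small $\ell$ we have $u_\ell(x)=u(x)$, whereas
$$
\|\rho^{\alpha/d}(Lu_\ell)_-\|_{L_d}\le N\ell^{\alpha/d-1-3\gamma}.
$$
This tends to zero with $\ell$ if $\alpha>d+3d\gamma$. Hence, for small $\delta$,
$$
\kappa\le\alpha^*-d\le3d\gamma\le24\,dN_0\,e^{-(1-\ep)(\pi/2-\ep)/\delta}.
$$
Since $\ep$ is arbitrary, (b) follows.

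\medskip
(c) We use a fact shown, by means of a Bellman equation, in the proof of Theorem 8.1 of \cite{Kr}. For each bounded $f\ge0$ vanishing for $t\ge T$, there are an operator $L$ satisfying \eqref{ell} and a function $u\in W^{1,2}_{d+1}(\Pi)$ vanishing on $\partial'\Pi$ such that $Lu=-f$ and $u(0,x)\ge E\int_0^\tau f(t,x_t)\,dt$ for every process of Section \ref{s6}. It therefore suffices to show that the estimate of Theorem \ref{stoch} fails.

Choose $\ep\in(0,1)$ so that $(1-\ep)2^{(\alpha-d)/(d+1)}>1$. Put $\ell_n=2^{-n}\ell_0$ and $t_n=\sum_{k<n}\ell_k^2$. Here $\ell_0$ is so small that $2\ell_0^2<T$ and $\Omega$ contains the part of the convex cone $\mathcal K=\{y\cdot e>|y|/2\}$ where $|y|\le(2+1/\ep)\ell_0$.

Start the process at $\ell_0e$. Suppose that $x_{t_n}\in B_{\ell_n/8}(\ell_ne)$, and put $y=x_{t_n}-\ell_{n+1}e$. Then $y\in\mathcal K$ and $|y|\le\ell_n$. For $t\in[t_n,t_{n+1}]$ let
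$$
x_t=x_{t_n}+\xi_ty+\sqrt{2\delta}\,(W_t-W_{t_n}).
$$
Here $W$ is $d$-dimensional, and $\xi_t$ is a one-dimensional Brownian motion with variance $2(\delta^{-1}-\delta)|y|^{-2}$ per unit time. It is driven by a Wiener process independent of $W$, starts from $0$ at time $t_n$, and is stopped on leaving $(-1,1/\ep)$. If $x_{t_n}$ is not in the above ball, take $\xi_t=0$. Condition \eqref{ell} is satisfied.

Call the step successful if $\xi$ is stopped at $-1$ before $t_{n+1}$ and $\sqrt{2\delta}\,|W_t-W_{t_n}|<\ell_n/16$ on $[t_n,t_{n+1}]$. In that case
$$
x_t\in B_{\ell_{n+1}/8}(\ell_{n+1}e)+(1+\xi_t)y\subset\mathcal K .
$$
So the path stays in $\Omega$, and $x_{t_{n+1}}\in B_{\ell_{n+1}/8}(\ell_{n+1}e)$. As $\delta\downarrow0$, the conditional probability of success tends to $1/(1+\ep)$, uniformly in $n$ and $x_{t_n}$. For small $\delta$ it therefore exceeds $1-\ep$.

Make $n$ such steps and then set $\xi_t=0$. Let $f$ be the indicator of $[t_n,t_{n+1}]\times B_{\ell_n/4}(\ell_ne)$. For small $\delta$, independent of $n$,
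$$
E\int_0^\tau f(t,x_t)\,dt\ge\tfrac12(1-\ep)^n\ell_n^2,\qquad
\|\rho^{\alpha/(d+1)}f\|_{L_{d+1}}\le N\ell_n^{2+(\alpha-d)/(d+1)}.
$$
By the choice of $\ep$, the ratio of these quantities tends to infinity with $n$. \qed

\end{document}
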